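\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\diam{{\rm diam}}

\title[Curvature bounds and complex cohomology]{Curvature bounds and complex cohomology in dimensions six, nine and eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many six-dimensional manifolds of almost nonnegative curvature and cohomogeneity two with pairwise non-isomorphic complex cohomology rings. Both the dimension and the cohomogeneity are optimal. We also obtain such a family with nonnegative curvature in dimension nine, and one with nonnegative curvature, cohomogeneity one and uniform upper curvature and diameter bounds in the optimal dimension eleven. Finally, we show that there is no nonnegatively curved six-dimensional family of cohomogeneity at most two.
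\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the lowest dimension in which a curvature bound allows infinitely many complex cohomology rings. The manifolds we study are closed and simply connected, curvature means sectional curvature, and isomorphisms are those of graded algebras. We call a class of manifolds \emph{$\C$-finite} if its complex cohomology rings form finitely many isomorphism classes.

We first review what is known. Gromov \cite{Gr81} bounded the Betti numbers of a manifold in terms of its dimension, its diameter and a lower curvature bound. Grove \cite{Gr93} asked whether the same data leave only finitely many rational homotopy types. This is true in dimension $\leq 5$. Totaro \cite{To03} gave nonnegatively curved counterexamples in dimension $6$, but they form a $\C$-finite class.

Counterexamples which are distinguished by complex cohomology were found by Fang and Rong \cite{FR01} in dimension $\geq 22$, by Herrmann \cite{He14II} in dimensions $13$ and $\geq 15$, and by Dessai \cite{De15} in dimensions $8$ and $\geq 10$. Herrmann's examples are homogeneous and satisfy $0\leq\sec\leq 1$ with bounded diameter. Dessai's are nonnegatively curved and of cohomogeneity one. As far as we know, these dimensions have not been lowered since. Herrmann \cite{He14I} also observed that rationally elliptic six-manifolds have infinitely many real homotopy types, without obtaining curvature bounds for them.

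Our main result settles the complex version of Grove's question in the first possible dimension. Recall that a manifold has \emph{almost nonnegative curvature} if for every $\varepsilon>0$ it has a metric with $\sec\geq-\varepsilon$ and $\diam\leq 1$. If a group action is given, we require these metrics to be invariant.

\begin{theorem}\label{six}
There is an infinite sequence of six-dimensional manifolds with a cohomogeneity two action of $SU(2)\times S^1$ and almost nonnegative curvature whose complex cohomology rings are pairwise non-isomorphic.
\end{theorem}

For nonnegative curvature we close the gap in Dessai's range of dimensions.

\begin{theorem}\label{nine}
There are infinitely many nine-dimensional biquotients $(S^3)^4/T^3$ with pairwise non-isomorphic complex cohomology rings. Consequently, the class of nonnegatively curved $n$-manifolds is not $\C$-finite for any $n\geq 8$.
\end{theorem}

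Dessai asked whether his results hold with additional upper bounds on curvature and diameter. Herrmann \cite{He14II} asked for the least dimension of a cohomogeneity one family with such bounds, and Totaro \cite{To03} remarked without details that, ignoring symmetry, examples with complex coefficients exist in dimensions slightly above $9$. For complex coefficients the next two theorems answer both questions.

\begin{theorem}\label{eleven}
For some $D>0$ there are infinitely many eleven-dimensional Riemannian manifolds with $0\leq\sec\leq1$, $\diam\leq D$, an isometric cohomogeneity one action and pairwise non-isomorphic complex cohomology rings.
\end{theorem}

\begin{theorem}\label{finite}
Each of the following classes is $\C$-finite:
\begin{enumerate}
\item nonnegatively curved six-manifolds with an isometric action of cohomogeneity at most two;
\item nine-dimensional cohomogeneity one manifolds;
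\item for fixed $D$, cohomogeneity one manifolds of dimension $\leq 10$ with $|\sec|\leq1$ and $\diam\leq D$.
\end{enumerate}
\end{theorem}

We combine this with three known facts. Homogeneous and cohomogeneity one manifolds of dimension $\leq7$ form a $\C$-finite class (Klaus \cite{Kl88} and Hoelscher \cite{Ho10}, see \cite[Remarks 1.2]{De15}). Almost nonnegatively curved manifolds of cohomogeneity at most two are rationally elliptic \cite{GWY19}. Rationally elliptic seven-manifolds form a $\C$-finite class \cite{He14I}. Using also Dessai's examples and products with spheres (see Section \ref{cohomology}), we obtain

\begin{corollary}\label{cor}
\begin{enumerate}
\item Almost nonnegatively curved $n$-manifolds of cohomogeneity at most two have infinitely many complex cohomology rings if and only if $n=6$ or $n\geq8$. For $n=6$ the cohomogeneity cannot be lowered.
\item Nonnegatively curved cohomogeneity one $n$-manifolds have infinitely many complex cohomology rings if and only if $n=8$ or $n\geq10$.
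\item The dimension in Theorem \ref{eleven} is the least possible.
\end{enumerate}
\end{corollary}

We do not decide whether the class of all nonnegatively curved six-manifolds is $\C$-finite. Theorem \ref{finite} (1) shows that the word ``almost'' cannot be removed from Theorem \ref{six}, so a positive construction would need less symmetry. If nonnegative curvature implies rational ellipticity, as Bott conjectured, then by Theorem \ref{nine} dimension six is the only undecided one.

The paper is organized as follows. Sections \ref{geometry} and \ref{cohomology} treat the geometry and the cohomology of the manifolds $M_k$ of Theorem \ref{six}. Theorems \ref{nine} and \ref{eleven} are proved in Sections \ref{sectionnine} and \ref{sectioneleven}, and Theorem \ref{finite} in Section \ref{sectionfinite}.

\section{Geometric properties of the manifolds $M_k$}\label{geometry}

Totaro's six-manifolds are quotients of $(S^3)^3$ by linear torus actions. We replace $(S^3)^3$ by an equivariant $SU(2)$-bundle over $S^3\times S^3$.

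Let $B=S^3\times S^3\subset\C^2\times\C^2$ carry the product of the round metrics, and write its points as $p=(a,b,c,d)$. The torus $T=T^4$ acts on $B$ by coordinatewise multiplication. Consider the characters
$$\sigma(t)=t_1t_3t_4,\qquad \rho(t)=t_2t_3t_4$$
and the invariant open cover $B_+=\{c\neq0\}$, $B_-=\{d\neq0\}$. Fix an integer $k\geq2$. The functions $\alpha=(acd)^{2k}$ and $\beta=(bcd)^2$ have no common zero on $B_+\cap B_-$. Hence they define a smooth map
$$\gamma:B_+\cap B_-\to SU(2),\qquad \gamma=\frac1{\sqrt{|\alpha|^2+|\beta|^2}}\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}.$$
Let $Z_k\to B$ be the principal $SU(2)$-bundle obtained by identifying $(p,g)\in B_-\times SU(2)$ with $(p,\gamma(p)g)\in B_+\times SU(2)$.

Put $w_\pm=\rho\sigma^{\pm k}$ and $h_\pm=\mathrm{diag}(w_\pm,\bar w_\pm):T\to SU(2)$. The functions $\alpha$ and $\beta$ transform under $T$ by the characters $\sigma^{2k}=w_+\bar w_-$ and $\rho^2=w_+w_-$. Therefore
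$$\gamma(tp)=h_+(t)\,\gamma(p)\,h_-(t)^{-1}.$$
So the actions $t(p,g)=(tp,h_\pm(t)g)$ on $B_\pm\times SU(2)$ fit together to an action of $T$ on $Z_k$ which commutes with the principal action.

\begin{lemma}
The three-dimensional torus $K=\ker\sigma$ acts freely on $Z_k$.
\end{lemma}

\begin{proof}
Suppose $t\in K$ fixes a point. Then $h_+(t)=1$ or $h_-(t)=1$, so $\rho(t)=1$. Thus $t_1=t_2=(t_3t_4)^{-1}$. Since $t$ fixes a point of $B$, one of $t_1,t_2$ and one of $t_3,t_4$ equals $1$. It follows that $t=1$.
\end{proof}

We define $M_k:=Z_k/K$. This is a closed six-manifold. It is simply connected because $Z_k$ is simply connected and $K$ is connected. The group $SU(2)\times T/K\cong SU(2)\times S^1$ acts on $M_k$, and its orbit space is the square $B/T$.

\begin{proposition}\label{curvature}
With this cohomogeneity two action, $M_k$ has almost nonnegative curvature.
\end{proposition}

\begin{proof}
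We shrink the fibers, following Fukaya and Yamaguchi \cite[Th.~0.18]{FY92}. By averaging, choose a $T$-invariant principal connection $\omega$ on $Z_k$, with curvature $\Omega$. Fix a bi-invariant metric on $SU(2)$. For $0<\delta\leq1$ the metric $g_\delta=g_B+\delta^2|\omega|^2$ on $Z_k$ is invariant under $SU(2)\times T$ and has totally geodesic fibers. Its diameter is bounded independently of $\delta$.

Identify a vertical vector $V$ with $v=\delta\omega(V)$, which has the same length. By O'Neill's formulas (cf. \cite[Ch.~9]{Be87}), the components of the curvature tensor on vectors of length $\leq1$ are as follows.
\begin{itemize}
\item With no vertical entry, they are those of $B$ up to $O(\delta^2)$.
\item With one vertical entry, they are $O(\delta)$.
\item With two vertical entries $V,W$ and horizontal entries $X,Y$, they are constant multiples of $\langle\Omega(X,Y),[v,w]\rangle$ up to $O(\delta^2)$.
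\item With three vertical entries, they vanish.
\item With four vertical entries, they are those of the fiber.
\end{itemize}
Since $B$ has nonnegative curvature, there is a constant $C$ independent of $\delta$ such that every orthonormal pair $X+V$, $Y+W$ satisfies
$$\sec(X+V,Y+W)\geq\frac{|[v,w]|^2}{4\delta^2}-C\,|[v,w]|-C\delta\geq-C^2\delta^2-C\delta.$$
The submersion metric on $M_k$ is invariant and satisfies the same lower curvature and upper diameter bounds. Now rescale and let $\delta\to0$.
\end{proof}

\section{Cohomological properties of the manifolds $M_k$}\label{cohomology}

From now on cohomology has complex coefficients. For a manifold $M$ we consider the linear system of quadrics
$$N(M):=\ker\big(S^2H^2(M)\to H^4(M)\big).$$
If $b_2(M)=\dim N(M)=3$, let $\Delta(M)\subset P(N(M))$ be the locus of singular quadrics, which is defined by a cubic equation. The isomorphism type of $\Delta(M)$ depends only on the ring $H^*(M)$. This invariant was used by Totaro \cite{To03}, following Wall. In his examples $\Delta(M)$ is a nodal curve. In ours it has genus one, and its modulus varies.

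\begin{proposition}\label{ring}
$H^*(M_k)\cong\C[x,y,z]/\big(xy,\ (x+y)z,\ q_k\big)$, where $x,y,z$ have degree two and
$$q_k=x^2+y^2+z^2+2k(y-x)z.$$
\end{proposition}

\begin{proof}
The manifold $Z_k$ is the unit sphere bundle of the $T$-equivariant vector bundle $E=Z_k\times_{SU(2)}\C^2$ over $B$. We compute the equivariant Euler class $e$ of $E$.

Let $x_i\in H^2(BT)$ correspond to the character $t_i$. Then $s=x_1+x_3+x_4$ and $r=x_2+x_3+x_4$ correspond to $\sigma$ and $\rho$. We have
$$H_T^*(B)=\C[x_1,x_2,x_3,x_4]/(x_1x_2,\ x_3x_4).$$
Restriction to $B_+$ is the quotient by $x_3$, and restriction to $B_-$ is the quotient by $x_4$. Since $x_3x_4=0$, a class is determined by these two restrictions.

Over $B_\pm$ the bundle $E$ is the product bundle with weights $r\pm ks$ and $-(r\pm ks)$. So $e$ restricts to $-(r\pm ks)^2$. In $H^*_T(B)$ we have $rs=x_3(x_1+x_2+x_3)+x_4(x_1+x_2+x_4)$, and hence
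$$-e=r^2+k^2s^2+2k\big(x_4(x_1+x_2+x_4)-x_3(x_1+x_2+x_3)\big).$$

Now restrict to $K$. We get $s=0$, and we put $x=x_3$, $y=x_4$, $z=x_2$, so that $x_1=-x-y$. Then $H^*_K(B)=\C[x,y,z]/(xy,(x+y)z)$ and
$$-e=(x+y+z)^2+2k(y-x)z=q_k\quad\text{in }H^*_K(B).$$
The quadrics $xy$, $(x+y)z$ and $q_k$ have no common zero in $\C^3\setminus\{0\}$, so they form a regular sequence. The Gysin sequence now gives the stated description of $H^*(M_k)=H^*_K(Z_k)$.
\end{proof}

\begin{proposition}\label{legendre}
$\Delta(M_k)$ is birational to the elliptic curve $w^2=u(u-1)(u-k^2)$.
\end{proposition}

\begin{proof}
The quadric $2\lambda xy+2\mu(x+y)z+q_k$ has determinant
$$\det\begin{pmatrix}1&\lambda&\mu-k\\ \lambda&1&\mu+k\\ \mu-k&\mu+k&1\end{pmatrix}=2\mu^2(\lambda-1)-(\lambda+1)(\lambda+2k^2-1).$$
For $\lambda=1-2u$ this vanishes if and only if $-\mu^2u=(u-1)(u-k^2)$. Put $w=i\mu u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
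The Legendre curves with parameters $\kappa$ and $\kappa'$ are isomorphic if and only if
$$\kappa'\in\Big\{\kappa,\ \frac1\kappa,\ 1-\kappa,\ \frac1{1-\kappa},\ \frac\kappa{\kappa-1},\ \frac{\kappa-1}\kappa\Big\}.$$
For $\kappa\geq4$, the only element of this set larger than $2$ is $\kappa$. So the rings $H^*(M_k)$, $k\geq2$, are pairwise non-isomorphic. The geometric assertions were proved in Section \ref{geometry}.
\end{proof}

Since $N(M_k\times S^m)=N(M_k)$ for $m\geq3$, the products $M_k\times S^m$ provide the examples of dimension $\geq9$ in Corollary \ref{cor} (1).

\section{Biquotients of dimension nine}\label{sectionnine}

Let a torus $K$ act freely on $(S^3)^m$, with weights $(l_i,m_i)$ on the $i$th factor $S^3\subset\C^2$. The quotient is simply connected and nonnegatively curved. By the spectral sequence of the Borel fibration, its second cohomology is $H^2(BK)$, and its system of quadrics is spanned by the Euler classes $l_im_i$.

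We will find free actions of $T^3$ on $(S^3)^4$ whose four Euler classes are linearly dependent. Let $a$ be a positive multiple of $60$, let $b=a+1$, and put
$$\alpha=\tfrac12(b+1),\quad\beta=\tfrac12(b^2+1),\quad\alpha'=a-1,\quad\beta'=a^2+1.$$
In a basis $x,y,z$ of the character lattice of $T^3$ we choose the weights
\begin{align*}
l_1&=x,& m_1&=z-by,\\
l_2&=y,& m_2&=z-ax,\\
l_3&=\alpha x+\beta(z-by),& m_3&=\beta bx-\alpha y-\alpha bz,\\
l_4&=\alpha'y+\beta'(z-ax),& m_4&=-\alpha'x+\beta'ay-\alpha'az.
\end{align*}
Consider the cocharacters $P_1=(1,0,0)$, $P_2=(0,1,0)$, $P_3=(0,0,1)$ and $P_4=(b,a,ab)$. The last four weights take the following values on them:
$$\begin{array}{c|cccc}
&P_1&P_2&P_3&P_4\\ \hline
l_3&\alpha&-\beta b&\beta&\alpha b\\
m_3&\beta b&-\alpha&-\alpha b&\beta\\
l_4&-\beta'a&\alpha'&\beta'&\alpha'a\\
m_4&-\alpha'&\beta'a&-\alpha'a&\beta'
\end{array}$$
With $\nu=\alpha\beta b$ and $\nu'=\alpha'\beta'a$ this gives
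\begin{equation}\label{values}
\big(l_3m_3(P_j)\big)_j=\nu\,(1,1,-1,1),\qquad\big(l_4m_4(P_j)\big)_j=\nu'\,(1,1,-1,1).
\end{equation}

\begin{lemma}
This action of $T^3$ on $(S^3)^4$ is free.
\end{lemma}

\begin{proof}
We first show that $\nu$ and $\nu'$ are coprime. Since $b\equiv1\bmod4$, the number $\nu$ is odd. Let $p$ be an odd prime dividing $\nu'=a(a-1)(a^2+1)$, and note that $4\nu=(a+1)(a+2)(a^2+2a+2)$. If $p\mid a$, then $4\nu\equiv4\bmod p$. Otherwise $p>5$, and either $a\equiv1$ and $4\nu\equiv30$, or $a^2\equiv-1$ and $4\nu\equiv5(a-1)$. In no case does $p$ divide $\nu$.

Suppose $t\in T^3$ fixes a point. Then for each $i$ it lies in the kernel of $l_i$ or of $m_i$. Each of the pairs $(m_1,l_2)$, $(l_1,m_2)$, $(l_1,l_2)$, $(m_1,m_2)$ spans a direct summand of the character lattice. Their joint kernels are the circles given by $P_1,P_2,P_3,P_4$, respectively. So $t=P_j(\zeta)$ for some $j$ and some $\zeta\in S^1$. By (\ref{values}) the conditions for $i=3,4$ imply $\zeta^\nu=\zeta^{\nu'}=1$. Hence $\zeta=1$.
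\end{proof}

\begin{proof}[Proof of Theorem \ref{nine}]
Let $W_a$ be the quotient. Any three of the $P_j$ are linearly independent. The quadrics vanishing at all four therefore form a two-dimensional space, which is spanned by $l_1m_1$ and $l_2m_2$. By (\ref{values}), $N(W_a)$ is the three-dimensional space of quadrics whose values at $P_1,\dots,P_4$ are proportional to $(1,1,-1,1)$.

Substitute $x=bX$, $y=aY$, $z=abZ$ and put $(\epsilon_1,\epsilon_2,\epsilon_3)=(b^2,a^2,-a^2b^2)$. An affine chart of $P(N(W_a))$ consists of the quadrics
$$\epsilon_1X^2+\epsilon_2Y^2+\epsilon_3Z^2+\omega XY+\lambda XZ+\mu YZ,\qquad\lambda+\mu+\omega=1-\epsilon_1-\epsilon_2-\epsilon_3.$$
Such a quadric is singular if and only if
$$\epsilon_2\lambda^2-\omega\lambda\mu+\epsilon_1\mu^2+\epsilon_3(\omega^2-4\epsilon_1\epsilon_2)=0.$$
Let $u=\omega+\epsilon_1+\epsilon_2$ and eliminate $\mu=1-\epsilon_3-u-\lambda$. We obtain a quadratic equation for $\lambda$ with leading coefficient $u$ and discriminant
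$$(\omega^2-4\epsilon_1\epsilon_2)\big((1-\epsilon_3-u)^2-4\epsilon_3u\big)=\prod_{j=1}^4(u-u_j),$$
where
$$u_1=(a+b)^2,\quad u_2=1,\quad u_3=(1+iab)^2,\quad u_4=(1-iab)^2.$$
These four numbers are distinct. So $\Delta(W_a)$ is birational to the double cover of $\C P^1$ branched over them. Their cross ratio
$$\frac{(u_1-u_2)(u_3-u_4)}{(u_1-u_3)(u_2-u_4)}\sim\frac{16i}{a^4}$$
tends to $0$ as $a\to\infty$. Hence the $j$-invariants of these curves are unbounded, and the $W_a$ have infinitely many complex cohomology rings. The dimensions $8$ and $\geq10$ are covered by \cite{De15}.
\end{proof}

\section{Upper curvature bounds in dimension eleven}\label{sectioneleven}

\begin{proof}[Proof of Theorem \ref{eleven}]
Let $x_1,\dots,x_4,y$ be a basis of the character lattice of $T^5$, and put $u=x_1+\dots+x_4$. Let $T^5$ act on $(S^3)^5$ with weights $(x_i,x_i)$ on the $i$th factor for $i\leq4$, and with weights $(y,y+u)$ on the last factor. This action is free. For $k\geq2$ define
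$$\xi=x_2+x_3+kx_4,\qquad K_k=\ker(y-\xi)\cong T^4,\qquad V_k=(S^3)^5/K_k.$$
The standard cohomogeneity one action of $SU(2)^4\times T^2$ on $(S^3)^5$ commutes with $T^5$, and $T^5$ preserves each of its orbits. So it induces an isometric cohomogeneity one action on $V_k$. The submersion metrics have nonnegative curvature and diameter at most that of $(S^3)^5$.

For the upper curvature bound we use an argument of Eschenburg, in the form given in \cite[Section 2]{To03}. Since all of $T^5$ acts freely, every hyperplane in its Lie algebra defines a Riemannian foliation of $(S^3)^5$. The O'Neill tensor of this foliation depends continuously on the hyperplane. By compactness of the space of hyperplanes, the curvature of $V_k$ is bounded independently of $k$. A common rescaling gives $\sec\leq1$.

The system $N(V_k)$ is spanned by $x_1^2,\dots,x_4^2$ and $\xi(\xi+u)$. Modulo the four squares, $\xi(\xi+u)=\sum_{i<j}c_{ij}x_ix_j$ with
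$$c_{12}=c_{13}=1,\quad c_{14}=k,\quad c_{23}=4,\quad c_{24}=c_{34}=3k+1.$$
Consider the triple
\begin{equation}\label{triple}
(c_{12}c_{34},\ c_{13}c_{24},\ c_{14}c_{23})=(3k+1,\ 3k+1,\ 4k).
\end{equation}
If $(\sum d_ix_i)^2\in N(V_k)$, then $d_id_j=\tau c_{ij}$ for some $\tau$ and all $i<j$. The entries of (\ref{triple}) are not all equal, so $\tau=0$, and at most one $d_i$ is non-zero.

An isomorphism $H^*(V_k)\to H^*(V_{k'})$ therefore permutes the lines $\C x_i$. Hence it preserves the triple (\ref{triple}) up to order and a common factor. This forces $4k/(3k+1)=4k'/(3k'+1)$, so $k=k'$.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{sectionfinite}

We call a non-zero class in $H^2(M)$ with vanishing square a \emph{null class}. In dimension six, the ring $H^*(M)$ is determined by $b_3(M)$ and the cubic form on $H^2(M)$. By Poincar\'e duality, the null classes are the singular points of this form. Over $\C$, binary cubic forms and singular ternary cubic forms fall into finitely many equivalence classes.

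\subsection*{Dimension six}
Let a compact connected group $G$ act effectively and isometrically on a nonnegatively curved six-manifold $M$. By \cite{Kl88,Ho10} we may assume that the cohomogeneity is exactly two. By \cite{GWY19}, $M$ is rationally elliptic. So either $b_2,b_3\leq2$, or $b_2=3$ and $b_3=0$ \cite[Th.~1.1]{He14I}. We may therefore assume that
$$b_2(M)=3,\quad\chi(M)=8,\quad M\text{ has no null class}.$$

A maximal torus $T\subset G$ has a fixed point, so $\operatorname{rank}G\leq3$. Since $\dim G\geq4$, the rank is $2$ or $3$. Let $H$ be a principal isotropy group. As $\dim G/H=4$ is even, so is $\operatorname{rank}G-\operatorname{rank}H$. This leaves three cases. We show that the first gives finitely many rings and that the other two do not occur.

\medskip\noindent
\emph{Case 1: $\operatorname{rank}G=3$.} Here $M$ is a nonnegatively curved torus manifold. By Wiemeler \cite[Th.~1.2]{Wi15}, it is the quotient of a product of spheres of dimension $\geq3$ by a free linear torus action. Since $b_2=3$, the torus has rank three, and the product must be $(S^3)^3$.

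By freeness, any choice of one weight from each factor is a basis of the character lattice. So the weights can be written as $(x_i,\sum_ja_{ij}x_j)$, where all principal minors of the integer matrix $A=(a_{ij})$ equal $\pm1$. The relations of $H^*(M)$ are $x_i\sum_ja_{ij}x_j$, $i=1,2,3$.

The numbers $a_{ii}$ and $a_{ij}a_{ji}$ are bounded. The numbers $a_{12}a_{23}a_{31}$ and $a_{13}a_{32}a_{21}$ have bounded sum and bounded product, so they are bounded too. Thus the products of entries of $A$ along cycles take finitely many values.

Consider the directed graph with an edge $i\to j$ whenever $a_{ij}\neq0$. If it were not strongly connected, then one relation would involve only one variable, or two relations would involve only two variables. Every pencil of binary quadrics contains a square, so either possibility yields a null class. Hence the graph is strongly connected.

Conjugate $A$ by a complex diagonal matrix so that the entries along a directed spanning tree with root $1$ equal $1$. Closing up paths at the root shows that the cycle products then determine all entries. Diagonal conjugation only rescales the $x_i$, so finitely many rings occur.

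\medskip\noindent
\emph{Case 2: $\operatorname{rank}G=\operatorname{rank}H=2$.} The center of $G$ lies in every isotropy group and is therefore trivial. Thus $H^2(M)=H^2_G(M)$. The Leray spectral sequence of the map from the Borel construction to $M/G$ gives an exact sequence
$$0\to H^2(M/G)\to H^2_G(M)\to H^0(M/G;\mathcal H),$$
where the sheaf $\mathcal H$ has stalks $H^2(BG_p)$. The first group vanishes, since $M/G$ is two-dimensional and there is no null class. All isotropy groups have maximal rank, so the maps $H^2(BG_p)\to H^2(BH)$ are injective. As the principal stratum is connected and dense, a section of $\mathcal H$ is determined by its value at one principal orbit. Hence $b_2(M)\leq\dim H^2(BH)\leq2$, a contradiction.

\medskip\noindent
\emph{Case 3: $\operatorname{rank}G=2$ and $H$ is finite.} Now $\dim G=4$, and after passing to a finite cover $G=SU(2)\times S^1$. For $p\in M^T$ the group $G_p$ is $T$, its normalizer, or $G$. We claim that the orbit of $p$ is a corner of $Q=M/G$ with angle at most $\pi/2$.

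In the first two cases $T$ acts on the four-dimensional slice with finite kernel, so the quotient of the slice by $T$ is a quadrant. In the last case $G$ acts with cohomogeneity one on the unit sphere in $T_pM$, and the quotient is an interval of length $\pi/g$ for an integer $g$. Here $g\neq1$, since $G/H$ is not a four-sphere. This proves the claim.

The space $Q$ is a nonnegatively curved Alexandrov surface with convex boundary. By the Gauss--Bonnet formula it has at most four such corners, and if it has four then it is a flat rectangle. An orbit contains at most two points of $M^T$, with equality only for the orbit type $G/T$. Since $\chi(M^T)=8$, we conclude that $Q$ is a flat rectangle whose corners have orbit type $G/T$.

By O'Neill's formula, the horizontal distribution on the principal stratum is then integrable. So the action is polar \cite{HLO06}. As $M$ is simply connected, a chamber of the action gives a continuous cross-section $s:Q\to M$ whose isotropy group is constant on the interior of $Q$ and on each open side \cite{GZ12}. The group of a corner is a maximal torus, and it is generated by the groups of the two adjacent sides.

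Let $G$ act on $S^2$ through $SU(2)$, and call a side \emph{central} if its group acts trivially on $S^2$. Two adjacent sides cannot both be central. The corner groups at the two ends of a non-central side have the same two fixed points in $S^2$.

We now choose a continuous map $\varphi:Q\to S^2$ such that $G_{s(q)}$ fixes $\varphi(q)$ for all $q$. If at most one side is central, a constant map will do. Otherwise two opposite sides are central and the group of the interior acts trivially on $S^2$. In that case we take $\varphi$ constant on each of the other two sides and interpolate along a path in $S^2$.

The formula $f(g\,s(q))=g\,\varphi(q)$ defines a continuous map $f:M\to S^2$ which is a homeomorphism on each corner orbit. So $f^*[S^2]$ is a null class, a contradiction. This proves part (1).\qed

\subsection*{Dimensions eight, nine and ten}
Cohomogeneity one manifolds are rationally elliptic \cite{GH87}, so the following lemma applies to them.

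\begin{lemma}\label{elliptic}
Rationally elliptic manifolds of dimension $8$, $9$ or $10$ with $\chi=0$ form a $\C$-finite class, once we exclude the nine-manifolds without null classes whose rational homotopy groups are $\Q^3$ in degree $2$, $\Q^4$ in degree $3$ and zero otherwise.
\end{lemma}

\begin{proof}
Let the minimal model have even generators of degrees $2a_1\geq\dots\geq2a_q$ and odd generators of degrees $2b_1-1\geq\dots\geq2b_r-1$. We have $r>q$ because $\chi=0$. By \cite{FH79}, $b_i\geq2a_i$ for $i\leq q$, and the dimension is
$$n=\sum_j(2b_j-1)-\sum_i(2a_i-1)\geq2\sum_ia_i+3(r-q).$$
If $q=0$ we get products of odd spheres. Otherwise the possible degrees of the generators are the following, where we omit the non-elliptic case $(4;3,9)$:
\begin{align*}
n=8:\quad&(2;3,3,3),\\
n=9:\quad&(2;3,7),\ (2;5,5),\ (4;5,7),\ (6;3,11),\ (2,4;3,3,7),\\
&(2,2;3,3,5),\ (2,2,2;3,3,3,3),\\
n=10:\quad&(2;3,3,5),\ (4;3,3,7),\ (2,2;3,3,3,3).
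\end{align*}

Suppose there is at most one generator $x$ of degree two. Then ellipticity, the equation $d^2=0$ and a change of generators leave only the models of products of spheres and complex projective spaces, and one further model with degrees $(2;3,3,5)$ and $dv=x^3+w_1w_2$.

In the case $(2,2;3,3,3,3)$ the model is given by a linear system of binary quadrics, and there are finitely many of these up to equivalence. In the case $(2,2;3,3,5)$ the two quadrics span $\langle x^2,y^2\rangle$, $\langle x^2,xy\rangle$, $\langle xy\rangle$ or $\langle x^2\rangle$ in suitable coordinates. The cubic can then be normalized to $0$, $y^3$, $x^3+y^3$ or $y^3$, respectively.

In the case $(2,2,2;3,3,3,3)$ the four quadrics span a space of dimension $4$ or $3$. In the first situation its annihilator is a pencil of conics, and it is classical that there are finitely many such pencils up to equivalence. In the second situation the cohomology is $R\otimes H^*(S^3)$, where $R$ is a Poincar\'e duality algebra determined by a ternary cubic form. This form is singular if there is a null class.
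\end{proof}

\begin{proof}[Proof of part (2)]
Let $M$ be a nine-dimensional cohomogeneity one manifold with the rational homotopy groups singled out in Lemma \ref{elliptic}. It suffices to find a null class.

Let $H\subset K_\pm\subset G$ be the group diagram, with $G$ connected and $K_\pm/H=S^{l_\pm}$, $l_\pm\geq1$. We may assume that $G$ is a product of a torus and simply connected simple groups. If $H$ projects onto a simple factor, this factor can be dropped without changing the orbits. So we assume that there is no such factor.

By Grove and Halperin \cite{GH87}, the homotopy fiber $F$ of $G/H\to M$ is rationally of the form $A\times\Omega S^m$ with $m\geq3$. Moreover, $m=3$ occurs only in the following two cases:
\begin{enumerate}
\item[(i)] $l_\pm=2$ and $A=S^2$;
\item[(ii)] $l_\pm=1$, both bundles $G/H\to G/K_\pm$ are orientable, and $A=S^1\times S^1$.
\end{enumerate}
If $m>3$, then $\Omega S^m$ has a rational factor $K(\Q,d)$ with $d\geq4$ even. Since $\pi_{d+1}(M)\otimes\Q=0$, its homotopy injects into the rational homotopy of $G/H$. This contradicts the mapping theorem \cite[Th.~28.6]{FHT01}, because $K(\Q,d)$ has infinite category.

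So we are in case (i) or (ii), and $G/H$ has no rational homotopy above degree three. As $H$ projects onto no simple factor, each simple factor of rank $\geq2$ would contribute rational homotopy of degree $\geq5$ to $G/H$ \cite[Th.~4.8]{To02}. Hence $G=SU(2)^s\times T^z$, and the identity component $H^0$ is a torus.

In case (i), $G/H$ is simply connected. The homotopy sequence shows that its even and odd rational homotopy groups have the same total rank. So $H$ is a maximal torus and $G/H=(S^2)^4$. Each of $K_\pm$ is generated by $H$ and one factor $SU(2)$. For a factor contained in neither, the projection $G/H\to S^2$ extends to $M$ and yields a null class.

In case (ii), the groups $K_\pm^0$ are tori, and by orientability $H$ acts trivially on $\mathfrak k_\pm/\mathfrak h$. By van Kampen's theorem the circles $K_\pm/H$ generate $\pi_1(G/H)$. Hence $H$ is generated by the groups $H\cap K_\pm^0$. It follows that $H$ centralizes $H^0$, and therefore also $K_\pm^0$. So $K_-$ and $K_+$ are abelian.

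Let $G$ act on $S^2$ through its $i$th simple factor. Both $K_\pm$ have fixed points. If $H$ acts non-trivially, they have the same fixed points, and otherwise we join two of their fixed points by a path. In either case we obtain an equivariant map $f_i:M\to S^2$.

The group $K_-$ lies in a maximal torus of $G$. So $H^2(BK_-)$ is spanned by the characters of $G$ and the $s$ characters which define the classes $f_i^*[S^2]$ on $G/K_-$. Every class in $H^2(M)$ lifts to $H^2_G(M)$, since $H^1(M)=H^3(BG)=0$. Thus the image of the restriction $H^2(M)\to H^2(G/K_-)$ is spanned by the restrictions of the $f_i^*[S^2]$. By the Thom isomorphism $H^2(M,G/K_-)$ is one-dimensional, so this image has dimension at least $b_2(M)-1=2$. Hence some $f_i^*[S^2]$ is non-zero, and it is a null class.
\end{proof}

\begin{proof}[Proof of part (3)]
Dimensions $\leq7$ are covered by \cite{Ho10}, and dimension $9$ by part (2). In dimensions $8$ and $10$, Lemma \ref{elliptic} deals with the case $\chi=0$. If $\chi\neq0$, the Chern--Gauss--Bonnet formula and $|\sec|\leq1$ bound the volume from below. Cheeger's theorem \cite{Ch70} then leaves finitely many diffeomorphism types.
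\end{proof}

In dimensions $8$ and $10$ the last proof uses only rational ellipticity. By \cite{GWY19} it therefore also applies to nonnegatively curved manifolds of cohomogeneity two, which is the other situation considered in \cite{De15}.

\end{document}
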